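\documentclass[11pt]{amsart}

\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{refthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\epsi}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{A short construction of exponential link packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manin and Portnoy proved that the unit cube holds $\exp(c\epsi^{-3})$ mutually split, $\epsi$-thick copies of any tame link. We give a short proof in which the copies are obtained from a single link by explicit shears and then wound into the cube. Before the winding, the copies are layered one over another when seen from above, so they come apart by vertical translation.
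\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Freedman \cite{Free} asked how many copies of a link $L$ fit in a cube if different copies may come arbitrarily close but may not be entangled. Write $nL$ for the split union of $n$ copies of $L$. His \emph{$\epsi$-diagonal packing number} $n_L(\epsi)$ is the supremum of those $n$ for which $[0,1]^3$ contains $n$ copies of $L$ satisfying two conditions:
\begin{enumerate}
  \item \textbf{Topological condition:} The copies lie in pairwise disjoint balls.
  \item \textbf{Geometric condition:} Any two components of the same copy are at least $\epsi$ apart.
\end{enumerate}
One can strengthen (2) by asking that each copy $K$ be \emph{$\epsi$-thick}. This means that $(p,v)\mapsto p+v$ is an embedding on the set of normal vectors to $K$ of length at most $\epsi/2$.

We give a new proof of the following theorem of Manin and Portnoy, including its thick form \cite[Theorem 1.1 and the lower bound in Theorem 1.4]{MP}.

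\begin{thm} \label{main}
For every tame link $L$ there is a $c>0$ such that $n_L(\epsi)\geq\exp(c\epsi^{-3})$ for all sufficiently small $\epsi>0$. Moreover, every copy in the packing can be taken to be $\epsi$-thick.
\end{thm}

\noindent The restriction to small $\epsi$ is implicit in \cite{MP}. It is needed because no two components fit in the cube when $\epsi>\sqrt3$.

\subsection{Relation to earlier work}
Freedman proved the upper bound $\exp(O(\epsi^{-3}))$ for the Hopf link and conjectured that the truth is $O(\epsi^{-3})$, which Theorem \ref{main} refutes. The upper bound was extended to homotopically nontrivial links in \cite{MP}, and to all non-split links with at least two components in \cite{Free2}. So the theorem is sharp for those links, up to the value of $c$. We neither use nor reprove these upper bounds.

Three ideas below come from \cite[\S2]{MP}: indexing the copies by binary words and stacking them lexicographically, letting the $\ell$th letter set the height of a copy in the $\ell$th cell of a long thin region, and folding that region into the cube. In \cite{MP}, the strands are rerouted along a ribbon at each crossing, where they intersect one another many times. The intersections are then resolved, and the resulting tangle is identified by an induction through tangle isotopies. Our simplification is to offset the copies sideways by the points of a Cantor set and to make the two strands of each crossing converge exponentially. No intersections then arise, and a comparison of heights replaces the induction. We also do the folding just once, by a formula.

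The fact that layered diagrams are split is classical, as is the idea of winding a long tube into a cube. The two lemmas of \S\ref{S:thick} are variants of results of Federer \cite[Theorems 4.18 and 4.19]{Fed}, and we include their proofs.

\subsection{Proof ideas}
For each binary word $w$ of length $r$, slide a copy $L_w$ of the link sideways by the decimal number $u_w=0.w_1w_2\ldots w_r$. We want $L_w$ to pass over $L_{w'}$ at every crossing whenever $u_w>u_{w'}$. The difficulty is at a crossing of $L$ itself, where the under-strand of $L_w$ has to get over the over-strand of $L_{w'}$.

Stretch the crossing so that, seen from above, the gap between its strands is $10^{-x}$ along an interval of length about $r$. The two troublesome strands then cross where $10^{-x}=u_w-u_{w'}$. This happens near $x=\ell$, where $\ell$ is the first position at which the words differ, and there $w_\ell=1$ and $w'_\ell=0$. So it suffices to lift the whole of $L_w$ near $x=\ell$ whenever $w_\ell=1$. This is a shear, and it changes thickness by only a bounded factor.

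We obtain $2^r$ thick copies in a box of length $r$ and fixed cross-section. Finally we wind the box, like thread on a spool, into a cube of side $r^{1/3}$.

\section{Background on thickness} \label{S:thick}

From now on links are smooth, which loses nothing for tame link types. We use the isotopy extension theorem: a smooth isotopy of a link in $\RR^3$ extends to an ambient isotopy \cite[Chapter 8, Theorem 1.3]{Hir}.

For a link $K$, let $T_pK$ be its tangent line at $p$, viewed as a linear subspace, and put
\begin{equation} \label{kappa}
  \kappa(K)=\sup_{p\neq q\in K}\frac{\dist(q-p,T_pK)}{|q-p|^2}.
\end{equation}
This is finite by Taylor's theorem and compactness, and $\kappa(\lambda K)=\kappa(K)/\lambda$ for $\lambda>0$. Note that the quotient in \eqref{kappa} is at most $1/|q-p|$.

\begin{lem} \label{thick}
If $\epsi\kappa(K)<1$, then $K$ is $\epsi$-thick and its components are more than $\epsi$ apart.
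\end{lem}
\begin{proof}
Let $v$ and $v'$ be normal vectors at $p$ and $q$ of length at most $\epsi/2$. Both $|v\cdot(q-p)|$ and $|v'\cdot(q-p)|$ are at most $\frac\epsi2\kappa(K)|q-p|^2$. Taking the inner product with $q-p$ therefore gives
\[|(q+v')-(p+v)|\geq(1-\epsi\kappa(K))\,|q-p|.\]
So $p$, and hence $v$, is a Lipschitz function of $p+v$, and the map $(p,v)\mapsto p+v$ is an embedding. A shortest segment between two components is normal to both. If its length were at most $\epsi$, its midpoint would have two preimages.
\end{proof}

For $M\geq1$, call a smooth map $F$ from $\RR^3$ or a box to $\RR^3$ \emph{$M$-controlled} if its first and second derivatives have norm at most $M$ and
\[|F(q)-F(p)|\geq M^{-1}\min(|q-p|,1)\quad\text{for all }p,q.\]
Such a map is an injective immersion.

\begin{lem} \label{control}
If $K$ lies in the domain of an $M$-controlled map $F$, then
\[\kappa(F(K))\leq M^3(\kappa(K)+1).\]
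\end{lem}
\begin{proof}
Let $p,q\in K$. If $|q-p|\geq1$, then $|F(q)-F(p)|\geq1/M$, so the quotient in \eqref{kappa} for $F(p),F(q)$ is at most $M$. Otherwise, since $F(q)-F(p)$ is within $M|q-p|^2$ of $DF_p(q-p)$,
\begin{align*}
\dist\bigl(F(q)-F(p),\,DF_p(T_pK)\bigr)&\leq M(\kappa(K)+1)|q-p|^2\\
&\leq M^3(\kappa(K)+1)|F(q)-F(p)|^2.\qedhere
\end{align*}
\end{proof}

\section{Packing a long box}

This section contains the main construction. Let $B_r=[0,r]\times[0,\frac12]^2$.

\begin{prop} \label{long}
For every link $L$ there is a constant $C$ such that, for every integer $r\geq1$, the box $B_r$ contains a link isotopic to $2^rL$ in which each copy of $L$ has $\kappa\leq C$.
\end{prop}

\begin{proof}
Fix a smooth nondecreasing function $\sigma$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac14,\infty)$. For $r\geq0$ let
\[g_r(x)=\bigl(1-\sigma(x-r-\tfrac12)\bigr)\bigl(2-\sigma(x)(1-10^{-x})\bigr)-1.\]
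This function is nonincreasing, its first two derivatives are bounded independently of $r$, and
\[g_r=1\text{ on }(-\infty,0],\qquad g_r(x)=10^{-x}\text{ on }[\tfrac14,r+\tfrac12],\qquad g_r=-1\text{ on }[r+1,\infty).\]

\smallskip\noindent\emph{Stretching the link.}
Take a diagram of $L$ in the $xy$-plane. By a planar isotopy, move all its crossings onto a line $x=\mathrm{const}$ transverse to the strands, and turn each crossing so that the under-strand is parallel to the $x$-axis and the over-strand has negative slope. Straighten the arcs in a thin strip around this line, and widen the strip. We may thus assume that all crossings lie in $0<x<1$, and that over $-1\leq x\leq2$ the diagram consists of lines $y=4j$, $j=1,\ldots,k$, some of which are crossed by an over-strand $y=4j+g_0(x)$.

Translate the part of the diagram with $x\geq1$ to the right by $r$, and fill in the strip $0\leq x\leq r+1$ with the same pattern, using $g_r$ in place of $g_0$. Lift this diagram to $\RR^3$ as follows.
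\begin{itemize}
  \item For $0\leq x\leq r+1$, use the lines $(x,4j,0)$ and the over-strands $(x,4j+g_r(x),\frac12)$.
  \item Elsewhere there are no crossings, and we lift to the corrugated sheet $z=H(y)$, where $H(y)=\frac12\sin^2(\pi y/2)$. Note that $|H'|<1$.
\end{itemize}
Since $H(4j)=0$ and $H(4j\pm1)=\frac12$, the pieces fit together into a smooth link $K_r$ isotopic to $L$.

We claim that $\kappa(K_r)$ is bounded independently of $r$. It suffices to consider pairs $p,q$ with $|q-p|<\frac12$. If both lie in $x\leq0$, or both in $x\geq r+1$, then the quotient in \eqref{kappa} is at most $\kappa(K_0)$. Otherwise both lie over $-1\leq x\leq r+2$, where $K_r$ consists of lines and over-strands at mutual distance at least $\frac12$. So $p$ and $q$ lie on the same one, and the quotient is at most $\sup|g_r''|$ by Taylor's theorem.

\smallskip\noindent\emph{Making the copies.}
For a word $w\in\{0,1\}^r$, put
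\[u_w=\sum_{\ell=1}^r w_\ell10^{-\ell},\qquad f_w(x)=\sum_{\ell=1}^r w_\ell\,\sigma(x-\ell+\tfrac12)\,\sigma(\ell+\tfrac12-x).\]
Thus $f_w$ equals $w_\ell$ on $[\ell-\frac14,\ell+\frac14]$ and vanishes outside $[\frac12,r+\frac12]$. Define
\[L_w=\Phi_w(K_r),\qquad\text{where}\quad\Phi_w(x,y,z)=\bigl(x,\;y+u_w,\;z+u_w+f_w(x)\bigr).\]
The shear $\Phi_w$ is isotopic to the identity, so $L_w$ is a copy of $L$. The bumps in $f_w$ do not overlap, so $\Phi_w$ and its inverse have first and second derivatives bounded independently of $r$ and $w$. Hence $\Phi_w$ is $M$-controlled for an absolute constant $M$, and Lemma \ref{control} bounds $\kappa(L_w)$ independently of $r$ and $w$.

\smallskip\noindent\emph{Separating the copies.}
Everything topological follows from the next lemma, whose main case is illustrated in Figure \ref{fig}.

\begin{figure}
\centering
\begin{tikzpicture}[xscale=2.1,yscale=1]
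  \fill[gray!20] (1.75,-2.6) rectangle (2.25,1.5);
  \draw[red,thick,domain=0:3.5,smooth,samples=40] plot (\x,{1.4*exp(-0.693*\x)});
  \draw[red,thick] (3.5,0.124) .. controls (3.75,0.1) and (3.7,-0.35) .. (4,-0.35);
  \draw[gray!20,line width=4pt] (1.78,0.35) -- (2.22,0.35);
  \draw[blue,thick] (0,0.35) -- (4,0.35);
  \node[anchor=east] at (-0.1,0.8) {\small from above};
  \node[anchor=west,blue] at (4,0.35) {\small $L_w$};
  \node[anchor=west,red] at (4,-0.35) {\small $L_{w'}$};
  \draw[red,thick,rounded corners=3pt] (0,-1.9) -- (0.5,-1.9) -- (0.75,-0.9) -- (1.25,-0.9) -- (1.5,-1.9) -- (2.5,-1.9) -- (2.75,-0.9) -- (3.25,-0.9) -- (3.5,-1.9) -- (4,-1.9);
  \draw[blue,thick,rounded corners=3pt] (0,-2.4) -- (0.5,-2.4) -- (0.75,-1.4) -- (1.25,-1.4) -- (1.5,-2.4) -- (1.75,-1.4) -- (2.25,-1.4) -- (2.5,-2.4) -- (4,-2.4);
  \node[anchor=east] at (-0.1,-1.8) {\small from the side};
  \node[anchor=west,red] at (4,-1.9) {\small $L_{w'}$};
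  \node[anchor=west,blue] at (4,-2.4) {\small $L_w$};
  \foreach \i in {1,2,3} \node[anchor=north] at (\i,-2.6) {\small $x=\i$};
\end{tikzpicture}
\caption{An under-strand of $L_w$ and the corresponding over-strand of $L_{w'}$, for $w=110$ and $w'=101$ (not to scale). Seen from above, they cross only near $x=2$, where $L_w$ is lifted and $L_{w'}$ is not.}
\label{fig}
\end{figure}

\begin{lem} \label{layer}
If $u_w>u_{w'}$, then each point of $L_w$ is strictly higher than every point of $L_{w'}$ on the same vertical line.
\end{lem}
\begin{proof}
Let $t=u_w-u_{w'}$, and let $\ell$ be the first position at which the words differ. Then $w_\ell=1$, $w'_\ell=0$, and $\frac89\,10^{-\ell}<t<\frac{10}9\,10^{-\ell}$. In particular $0<t<1$ and
\begin{equation} \label{window}
  g_r(\ell+\tfrac14)<t<g_r(\ell-\tfrac14).
\end{equation}
Suppose $p,p'\in K_r$ and that $\Phi_w(p)$ and $\Phi_{w'}(p')$ lie on one vertical line. Then $p=(x,y,z)$ and $p'=(x,y+t,z')$, and we must show that
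\[\Delta=t+(z-z')+f_w(x)-f_{w'}(x)\]
is positive.

If $x\notin[0,r+1]$, then $f_w(x)=f_{w'}(x)=0$, so $\Delta=t+H(y)-H(y+t)>0$.

If $x\in[0,r+1]$, then since $0<t<1$, one of $p,p'$ lies on a line $(x,4j,0)$ and the other on the over-strand with the same $j$. There are two possibilities.
\begin{itemize}
  \item The point $p$ is on the over-strand. Then $g_r(x)=-t<0$, so $x>r+\frac12$. Hence $f_w(x)=f_{w'}(x)=0$ and $\Delta=t+\frac12>0$.
  \item The point $p'$ is on the over-strand. Then $g_r(x)=t$, so $|x-\ell|<\frac14$ by \eqref{window} and monotonicity. Hence $f_w(x)=1$, $f_{w'}(x)=0$ and $\Delta=t-\frac12+1>0$.\qedhere
\end{itemize}
\end{proof}

By the lemma, the $L_w$ are disjoint, and they stay disjoint if we move each $L_w$ straight up at speed $u_w$. These speeds are distinct, so eventually the copies lie in disjoint horizontal slabs. Thus $\bigcup_wL_w$ is isotopic to $2^rL$.

Finally, all the $L_w$ lie in $[-a,r+a]\times[-a,a]^2$ for some $a\geq1$ independent of $r$. Scaling by $1/(4a)$ and translating puts them in $B_r$, and multiplies $\kappa$ by the constant $4a$.
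\end{proof}

\section{From the long box to the cube}

It remains to fold up the box. We wind it around a thickened torus, moving over by one unit after each turn and outward by one unit after each $N$ turns.

\begin{lem} \label{spool}
There is an absolute constant $M$ such that for every integer $N\geq1$ there is an orientation-preserving $M$-controlled map $\Psi:B_{N^3}\to(0,N)^3$.
\end{lem}
\begin{proof}
Fix an orientation-preserving smooth embedding of $(\RR^2/\ZZ^2)\times[0,2]$ in $(0,1)^3$, and regard it as a periodic map $E$ on $\RR^2\times[0,2]$. By compactness, the first two derivatives of $E$ are bounded, and for some $b>0$,
\[|E(q)-E(p)|\geq b\dist(q-p,\ZZ^2\times0).\]
Define
\[\Psi(p)=N\,E(Ap/N),\qquad\text{where}\quad A(x,y,z)=\Bigl(x,\;y+\frac xN,\;z+\frac x{N^2}\Bigr).\]
For $p\in B_{N^3}$ the last coordinate of $Ap/N$ lies in $[0,2]$, so this makes sense. We have $\det A=1$ and $\|A\|,\|A^{-1}\|\leq3$. Therefore $\Psi$ preserves orientation, its first two derivatives are bounded independently of $N$, and $|\Psi(q)-\Psi(p)|\geq\frac b3\dist(q-p,\Lambda)$, where
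\[\Lambda=A^{-1}(N\ZZ^2\times0)=\{(Ni,\;Nj-i,\;-i/N):i,j\in\ZZ\}.\]
Every nonzero vector of $\Lambda$ has a nonzero integer as its second or third coordinate: if $Nj-i=0$, then the third coordinate is $-j\neq0$. The second and third coordinates of $q-p$ lie in $[-\frac12,\frac12]$. Hence $\dist(q-p,\Lambda)\geq\min(|q-p|,\frac12)$, which completes the proof.
\end{proof}

\begin{refthm}{\ref{main}}
For every tame link $L$ there are $c,\epsi_0>0$ with the following property. If $0<\epsi\leq\epsi_0$, then $[0,1]^3$ contains at least $\exp(c\epsi^{-3})$ copies of $L$ in disjoint balls, each of which is $\epsi$-thick and has its components at least $\epsi$ apart.
\end{refthm}

\begin{proof}
With $C$ from Proposition \ref{long} and $M$ from Lemma \ref{spool}, set
\[\epsi_0=\frac1{2M^3(C+1)},\qquad N=\lfloor\epsi_0/\epsi\rfloor\geq\frac{\epsi_0}{2\epsi}.\]
Take the link given by Proposition \ref{long} for $r=N^3$, and map it into $(0,1)^3$ by $\Psi/N$. By Lemma \ref{control}, each copy of $L$ now has $\kappa\leq NM^3(C+1)\leq1/(2\epsi)$. Lemma \ref{thick} gives the geometric assertions.

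An orientation-preserving embedding of a box in $\RR^3$ is isotopic to the inclusion: rescale about an interior point to deform it to its derivative there, and use the connectedness of $GL_3^+(\RR)$. So the image is still isotopic to $2^{N^3}L$, and its copies lie in disjoint balls in $\RR^3$. A diffeomorphism $\RR^3\to(0,1)^3$ fixing a slightly smaller cube that contains the link carries these balls into the unit cube.

The number of copies is $2^{N^3}\geq\exp(c\epsi^{-3})$, where $c=(\epsi_0/2)^3\log2$.
\end{proof}

\end{document}
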